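\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,theorem}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theorembodyfont{\rmfamily}\newtheorem{remark}{Remark}[section]}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dl}{\mathbf{d}}
\newcommand{\Er}{\mathrm{Er}}
\newcommand{\Len}{\mathrm{Len}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\cqfd}{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{THE SPEED OF GROWTH OF L\'EVY TREES.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duquesne and Winkel obtained the L\'evy forest as the almost sure Gromov-Hausdorff limit of an
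increasing family of Galton-Watson forests. We determine the speed of this convergence. For every
branching mechanism with finite mean that satisfies Grey's condition, we give explicit almost sure
bounds on the Gromov-Hausdorff distance. Under a regularity condition we find its exact
asymptotics. These show a phase transition. For stable trees, the Gromov-Hausdorff distance is
equivalent to the Hausdorff distance given by the inclusion. For branching mechanisms of order
$y\exp(\frac{\chi}{2}(\log\log y)^2)$, the ratio of the two distances tends to $e^{-1/(2\chi)}$.
Below this window the ratio may tend to zero. Supercritical forests are included.
\end{abstract}

\section{Introduction}

The law of a continuous-state branching process $Z=(Z_t,t\geq0)$ with finite mean is determined by
its {\it branching mechanism}
$$\psi(y)=my+\beta y^2+\int_{(0,\infty)}(e^{-xy}-1+xy)\,\Pi(dx),$$
where $m\in\bR$, $\beta\geq0$ and $\int(x\wedge x^2)\Pi(dx)<\infty$. Namely, if $Z_0=a$, then
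$\bE[e^{-yZ_t}]=e^{-au(t,y)}$, where $\partial_tu=-\psi(u)$ and $u(0,y)=y$. Throughout the paper
$a>0$ is fixed and we assume Grey's condition
$$\int^\infty\frac{dy}{\psi(y)}<\infty .$$
We write $\gamma$ for the largest zero of $\psi$ and $\phi:[0,\infty)\to[\gamma,\infty)$ for the
inverse of $\psi$. We set
$$q(\lambda)=\psi'(\phi(\lambda))\qquad{\rm and}\qquad
h(\lambda)=\int_{\phi(\lambda)}^\infty\frac{dy}{\psi(y)} .$$

The genealogy of $Z$ is a random real tree $\cF$, the {\it L\'evy forest}. For $m\geq0$ it goes
back to Le Gall and Le Jan \cite{LGLJ} and Duquesne and Le Gall \cite{DuLG}. Duquesne and Winkel
\cite{DuWi} constructed it for all $m$ from the $(a,\psi)$-{\it L\'evy growth process}
$(\cF_\lambda;\lambda\geq0)$. Here $\cF_\lambda$ is a Galton-Watson forest with a Poisson number of
ancestors of mean $a\phi(\lambda)$, exponential lifetimes of rate $q(\lambda)$, and offspring
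generating function $r+\psi((1-r)\phi(\lambda))/(\phi(\lambda)q(\lambda))$. For $0<\mu<\lambda$, one
gets $\cF_\mu$ by keeping each leaf of $\cF_\lambda$ with probability $\mu/\lambda$ and taking the
spanned subtree. The forest $\cF$ is the completion of $\bigcup\cF_\lambda$. The main result of
\cite{DuWi}, Theorem 5.1, is that $\cF$ is locally compact and that a.s.
\begin{equation}\label{dw}
\delta(\cF_\lambda,\cF)\longrightarrow0\qquad(\lambda\to\infty),
\end{equation}
where $\delta$ is the pointed Gromov-Hausdorff distance.

Our purpose is to find the speed in (\ref{dw}). The inclusion $\cF_\lambda\subset\cF$ bounds $\delta$
by a local Hausdorff distance $\dl$. But $\delta$ is an infimum over all ways of superposing the two
trees, and we shall see that the inclusion can be far from the best one. Our results are gathered in
Theorem \ref{main}. For every $\psi$, we have a.s.
\begin{equation}\label{sandwich}
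h(\lambda)-\frac{o(1)}{q(\lambda)}\;\leq\;\delta(\cF_\lambda,\cF)\;\leq\;\dl(\cF_\lambda,\cF)
=h(\lambda)+\frac{\log\lambda+O(\log\log\lambda)}{q(\lambda)} .
\end{equation}
The position of $\delta$ between these bounds depends on the function
$\iota(y)=y\psi'(y)/\psi(y)-1$. We say that $\psi$ is {\it regular with parameter}
$\chi\in[0,\infty]$ if
\begin{equation}\label{reg}
\lim_{y\to\infty}\frac{\iota(y)\log y}{\log\log y}=\chi\qquad{\rm and}\qquad
\liminf_{y\to\infty}\iota(y)\log y>0 .
\end{equation}
The second condition is automatic when $\chi>0$. If $\beta>0$, or if $\psi$ is regularly varying at
infinity with index larger than $1$, then $\psi$ is regular with $\chi=\infty$. For regular $\psi$
we prove that a.s.
\begin{equation}\label{limit}
\frac{q(\lambda)}{\log\lambda}\Big(\delta(\cF_\lambda,\cF)-h(\lambda)\Big)\longrightarrow
\exp\Big(-\frac1{2\chi}\Big)\qquad(\lambda\to\infty).
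\end{equation}
The limit is read as $0$ if $\chi=0$ and as $1$ if $\chi=\infty$. All values of $\chi$ occur, so both
bounds in (\ref{sandwich}) are attained up to $o(\log\lambda/q(\lambda))$. For $\psi(y)=y^\alpha$,
$1<\alpha\leq2$, we get
$$\delta(\cF_\lambda,\cF)=\frac{\log\lambda+O(\log\log\lambda)}{\alpha\,\lambda^{1-1/\alpha}} .$$
One might expect that $\delta\sim\dl$ for every $\psi$. This is false, even up to a constant
factor: see Remark \ref{examples}.

Let us describe earlier work. The Brownian growth process was studied by Pitman and Winkel
\cite{PiWi}. Abraham, Delmas and He \cite{ADHe} proved (\ref{dw}) for the
Gromov-Hausdorff-Prokhorov distance. Duquesne and Winkel extended (\ref{dw}) to hereditary growth
processes with a conservative branching mechanism in \cite{DuWi2}. In \cite{DuWi3} they proved limit
theorems in weaker topologies for (sub)critical forests without Grey's condition, and Gl\"uckstad
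\cite{Gl} has extended that framework to infinite measures. These are convergence results. To our
knowledge, the asymptotics of $\delta(\cF_\lambda,\cF)$ have not been determined before. The
expansion of $\dl$ in (\ref{sandwich}) is the easy part of the paper, and it rests on an integral
equation that appears in the proof of Theorem 5.1 in \cite{DuWi}. For subsets of deterministic trees,
criteria for the equality of the Hausdorff and Gromov-Hausdorff distances are given in
\cite{AMMVZ,IMT}. They require that the Hausdorff distance is not attained at the leaves, so they do
not apply to subtrees.

Here is an informal account of (\ref{limit}). At precision $\eta$, subtrees that are much higher than
$\eta\sqrt{\log\lambda}$ can be told apart by the pattern of their side branches. A correspondence of
distortion $\eta$ must leave them in place. Subtrees that are much lower can be exchanged with their
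siblings, and the resulting differences in numbers can be passed on to smaller and more numerous
subtrees, as in Hilbert's hotel. So only the subtrees of the first kind contribute to the extreme
value, and there are $\lambda^{\theta+o(1)}$ of them, with $\theta=e^{-1/(2\chi)}$. Counting
mismatches along ancestral lines, as we do for the lower bound, is in the spirit of Budzinski and
S\'enizergues \cite{BuSe}, who compare two independent Brownian trees.

The paper is arranged as follows. Section \ref{prelim} recalls facts on L\'evy trees and collects
estimates on $\psi$. In Section \ref{speed} we state Theorem \ref{main} and prove (\ref{sandwich}).
The lower bound in (\ref{limit}) is proved in Section \ref{rigid} and the upper bound in Section
\ref{flex}.

\section{Preliminaries.}\label{prelim}

\subsection{Real trees and marked L\'evy trees.}

Let $(T,d,\rho)$ be a complete locally compact rooted real tree. The {\it level} of $\sigma\in T$ is
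$|\sigma|=d(\rho,\sigma)$, and the height of $T$ is $H(T)=\sup|\sigma|$. We write $\sigma\wedge\xi$ for
the last common ancestor of $\sigma$ and $\xi$. The tree is {\it trivial} if $T=\{\rho\}$. The
{\it subtrees of $T$ at level} $z\geq0$ are the closures of the components of $\{|\sigma|>z\}$, each
rooted at its lowest point. The erased tree $\Er_r(T)$ consists of $\rho$ and of the points that
have a descendant at distance at least $r$.

The pointed Gromov-Hausdorff distance between two compact rooted trees is half the infimum of the
distortions of the correspondences that relate the roots (see \cite{EPW}). Let $B(R)$ be the closed
ball of $\cF$ with centre $\rho$ and radius $R$. We denote by $\delta_R(\lambda)$ the pointed
Gromov-Hausdorff distance between $B(R)$ and $B(R)\cap\cF_\lambda$, and by $D_R(\lambda)$ their
Hausdorff distance. Thus $\delta_R\leq D_R$, and $D_R(\lambda)$ is non-decreasing in $R$ and
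non-increasing in $\lambda$. As in \cite{DuWi},
$$\delta(\cF_\lambda,\cF)=\sum_{R\geq1}2^{-R}\delta_R(\lambda)\qquad{\rm and}\qquad
\dl(\cF_\lambda,\cF)=\sum_{R\geq1}2^{-R}D_R(\lambda).$$

The growth process can be realised by Poisson marks on $\cF$: each mark has an arrival time, marks
arrive according to the mass measure, and $\cF_\lambda$ is spanned by the marks present at time
$\lambda>0$ (\cite[Theorem 5.2]{DuWi}; see also \cite{ADHe}). We denote by $\Theta$ the excursion
measure of marked trees $\omega$, and by $\omega_\lambda$ the subtree of $\omega$ spanned by the root
and the marks present at time $\lambda$. Define $v$ by $\int_{v(r)}^\infty dy/\psi(y)=r$, so that
$$v(h(\lambda))=\phi(\lambda)\qquad{\rm and}\qquad u(t,v(r))=v(r+t).$$
We use three standard facts.

\begin{enumerate}
\item[(P1)] We have $\Theta(H>r)=v(r)$ and $\Theta(\omega_\lambda\mbox{ non-trivial})=\phi(\lambda)$.
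Moreover $\Theta(H=\infty)=\gamma$, and on this event every $\omega_\lambda$ is unbounded. Under the
restriction of $\Theta$ to $\{\omega_\lambda\mbox{ trivial}\}$, the tree follows the excursion measure
of $\psi(\phi(\lambda)+\cdot)-\lambda$.

\item[(P2)] {\it Branching property.} Given $Z_z$, the subtrees of $\cF$ at level $z$ form a Poisson
process with intensity $Z_z\Theta$. The process $e^{mz}Z_z$ is a martingale started at $a$. For $z>0$
the same Poisson description holds under $\Theta$ on $\{H>z\}$. There, $Z_z$ is distributed according
to the measure $\pi_z$ on $(0,\infty)$ given by $\int(1-e^{-xy})\pi_z(dx)=u(z,y)$. In particular, the
trees that have a subtree at level $z$ in a set $A$ have measure $u(z,\Theta(A))$.

\item[(P3)] {\it Spinal decomposition.} Consider the measure $\Theta(d\omega)\sum_{\omega_*}$, where
$\omega_*$ runs over the subtrees of $\omega$ at level $z>0$. Then $\omega_*$ is distributed according
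to $e^{-mz}\Theta$. Independently, the forests grafted on the ancestral line of $\omega_*$ form a
Poisson process with intensity $2\beta\Theta+\int x\Pi(dx)P^x$ per unit length. Here $P^x$ is the law
of a Poisson family with intensity $x\Theta$. Thus the forests containing a tree of $A$ occur at rate
$\psi'(\Theta(A))-m$.
\end{enumerate}

For (P1) and (P2) see \cite{DuLG,ADHo} and \cite[Section 2]{ADHe}. Property (P3) is the many-to-one
formula for the Galton-Watson trees $\omega_\lambda$, which together determine $\omega$. Indeed, on
the distinguished line of $\omega_\lambda$, branch points with $j\geq1$ further children occur at rate
$|\psi^{(j+1)}(\phi(\lambda))|\phi(\lambda)^j/j!$. This is also the rate in (P3) of the forests with
exactly $j$ trees that are non-trivial at time $\lambda$.

A tree of finite height has a.e.\ a unique highest point, its {\it top}. Applying (P3) to the subtree
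that contains the top gives the Williams decomposition (see \cite{AD}). Given $H$, the forests
grafted on the line to the top form a Poisson process, and at distance $r$ from the top
\begin{equation}\label{williams}
\mbox{the forests of height larger than $r'\in(0,r)$ occur at rate }\psi'(v(r'))-\psi'(v(r)).
\end{equation}

\subsection{Estimates on the branching mechanism.}

From now on $\lambda$ is large, $N=\log\lambda$, and $\phi,q,h$ stand for
$\phi(\lambda),q(\lambda),h(\lambda)$. The letters $c,C$ denote positive constants that do not depend
on $\lambda$. We set
$$n(r)=\log v(r),\qquad\vartheta(r)=-n'(r)=\frac{\psi(v(r))}{v(r)},\qquad
Q(r)=\psi'(v(r))=-\frac{d}{dr}\log\psi(v(r)).$$
These functions decrease. Since $\psi'$ is concave and $\psi(y)/y\to\infty$, for large $y$ we have
$0<\iota(y)\leq2$ and $y^2\psi''(y)\leq2(y\psi'(y)-\psi(y))$. Hence, for small $r$,
\begin{equation}\label{basic}
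\vartheta\leq Q\leq3\vartheta,\qquad(1/\vartheta)'=\iota(v)\leq2,\qquad r\vartheta(r)\geq\tfrac12,
\qquad|Q'|\leq2\vartheta^2\iota(v).
\end{equation}
In particular $hq\geq1/2$. We also have $c\sqrt\lambda\leq\phi=o(\lambda)$ and $q=o(\lambda)$. As
$h(\lambda)=\int_\lambda^\infty dy/(yq(y))$, we get $N/q\leq2h(\sqrt\lambda)\to0$. The functions
$\phi(\cdot)$, $q(\cdot)$ and $u(t,\cdot)$ are non-negative, increasing and concave. So each of them
satisfies $f(xy)\leq xf(y)$ for $x\geq1$.

An event holds {\it with high probability} (w.h.p.) if its probability is $1-O(N^{-4})$. It then holds
a.s.\ for all large $i$ along the sequence $\lambda_i=e^{\sqrt i}$. On $[\lambda_i,\lambda_{i+1}]$,
the numbers $\lambda$ and $q$ vary by a factor $1+O(1/N)$. Therefore $h$ and $N/q$ vary by $O(1/q)$.
We use this without comment to pass from the $\lambda_i$ to all $\lambda$.

For $\kappa\in(0,1]$ we set
$$W_\kappa=\phi((1+\kappa)\lambda),\qquad\ell_\kappa=\int_{W_\kappa}^\infty\frac{dy}{\psi(y)-\lambda},
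\qquad\cG_\kappa=\{\omega_\lambda\mbox{ trivial},\ \ell_\kappa<H\leq\ell_\kappa+3/q\}.$$
By (P1),
\begin{equation}\label{hair}
\Theta(\omega_\lambda\mbox{ trivial},\,H>\ell_\kappa)=W_\kappa-\phi\leq\min(\kappa\lambda/q,\kappa\phi).
\end{equation}

\begin{lemma}\label{ell}
We have $|q(\ell_\kappa-h)-\log(1/\kappa)|\leq1$ and $\Theta(\cG_\kappa)\geq\kappa\lambda/(4q)$.
\end{lemma}
\pf The substitution $\psi(y)=(1+x)\lambda$ gives
$$\ell_\kappa-h=\int_\kappa^\infty\frac{dx}{x(1+x)\,q((1+x)\lambda)}
-\int_0^\kappa\frac{dx}{(1+x)\,q((1+x)\lambda)} .$$
Since $q\leq q((1+x)\lambda)\leq(1+x)q$, the number $q(\ell_\kappa-h)$ lies between
$\log(1/\kappa)-1/(1+\kappa)$ and $\log(1+1/\kappa)$. This proves the first bound. It follows that
$\ell_{\kappa/2}\leq\ell_\kappa+3/q$, so
$\Theta(\cG_\kappa)\geq W_\kappa-W_{\kappa/2}\geq\kappa\lambda/(2q(2\lambda))\geq\kappa\lambda/(4q)$.
\cqfd

\begin{lemma}\label{regular}
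Let $\psi$ be regular with $\chi\in(0,\infty]$. Then $r\vartheta(r)\log n(r)/n(r)\to1/\chi$ as
$r\to0$, and $hN^b\to0$ for every $b$. If $b>0$ and $r=hN^{b+o(1)}$, then
$n(r)\sim e^{-b/\chi}n(h)$ and $\log\psi(v(r))\sim e^{-b/\chi}N$.
\end{lemma}
\pf Put $L(x)=e^{-x}\psi(e^x)$. Then $L'(x)/L(x)=\iota(e^x)$, $\vartheta(r)=L(n(r))$ and
$r=\int_{n(r)}^\infty dx/L(x)$. By (\ref{reg}), $L$ grows faster than any power, so $hN^b\to0$.
L'H\^opital's rule, applied to this integral and to $x/(L(x)\log x)$, gives the first limit. That
limit says that the derivative of $(\log n(r))^2$ with respect to $\log r$ tends to $-2/\chi$.
Integrating from $h$ to $r$ and using $\log n(h)\sim\log N$, we get $n(r)\sim e^{-b/\chi}n(h)$.
If $\chi<\infty$, then $\log\psi(y)\sim\log y$ and the last claim follows. If $\chi=\infty$, then
$0\leq N-\log\psi(v(r))\leq3(n(h)-n(r))=o(N)$. \cqfd

\section{The speed of convergence.}\label{speed}

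\subsection{Statement of the result.}

\begin{theorem}\label{main}
The following assertions hold almost surely as $\lambda\to\infty$.
\begin{enumerate}
\item[{\rm(i)}] For every $\psi$, the bounds {\rm(\ref{sandwich})} hold.
\item[{\rm(ii)}] If $\psi$ is regular with parameter $\chi\in[0,\infty]$, then
$$\delta(\cF_\lambda,\cF)=h(\lambda)+\big(e^{-1/(2\chi)}+o(1)\big)\frac{\log\lambda}{q(\lambda)} .$$
\item[{\rm(iii)}] If $\liminf_{y\to\infty}\iota(y)>0$, then
$q(\lambda)\,\delta(\cF_\lambda,\cF)=\log\lambda+O(\log\log\lambda)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{examples}
Take $\beta=0$ and $\Pi(dx)=x^{-2}\,\Gamma'(\log(1/x))\,dx$ on $(0,e^{-2})$, where $\Gamma$ is one of
the functions in the table below. As $\Gamma'(\log y)$ is slowly varying in $y$,
$$y\psi'(y)-\psi(y)=\int\big(1-(1+xy)e^{-xy}\big)\Pi(dx)\sim y\,\Gamma'(\log y).$$
Hence $\psi(y)\sim y\Gamma(\log y)$ and $\iota(y)\sim(\Gamma'/\Gamma)(\log y)$. The theorem gives the
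last column.
$$\begin{array}{c|c|c|c}
\Gamma(x)&\mbox{parameter}&\lim hq/N&\lim\delta/\dl\\ \hline
\exp(\frac\chi2\log^2x),\ 0<\chi<\infty&\chi&0&e^{-1/(2\chi)}\\
\exp(\log^{3/2}x)&0&0&0\\
x^p,\ p>1&0&1/(p-1)&1/p
\end{array}$$
\end{remark}

\begin{remark}
If (\ref{reg}) fails, we only prove that the limit points of the left side of (\ref{limit}) lie in
$[0,1]$. We do not treat the variant of the growth process started from an arbitrary discrete tree,
which is also allowed in \cite{DuWi}.
\end{remark}

Part (i) follows from Propositions \ref{haus} and \ref{length}. Parts (ii) and (iii) follow from (i)
and Propositions \ref{lower} and \ref{upper}.

\subsection{The Hausdorff distance.}

\begin{lemma}\label{occur}
Let $0<\eta\leq1/4$. Let $\cW$ be a set of marked trees whose heights all lie in some interval
$(r,r+\eta]$, with $\Theta(\cW)\geq\eta N^3$. Then w.h.p.\ two distinct subtrees of $\cF$ at level
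$0$ each have a subtree in $\cW$ at a level in $\eta\bN\cap[0,1/2]$.
\end{lemma}
\pf Let $y_k$ be the measure of the trees that have a subtree in $\cW$ at one of the levels
$0,\eta,\ldots,(k-1)\eta$. A tree of $\cW$ has no subtree in $\cW$ at a level $\geq\eta$. So (P2) gives
$y_{k+1}=u(\eta,y_k)+\Theta(\cW)$. If $y_k\leq N$, then
$u(\eta,y_k)\geq y_k-\eta\psi(N)\geq y_k-C\eta N^2$, and thus $y_{k+1}\geq y_k+\eta N^3/2$. Since $y_k$
is non-decreasing, $y_k\geq N$ for $k=\lfloor1/(2\eta)\rfloor$. The number of suitable subtrees at
level $0$ is therefore Poisson with mean at least $aN$. \cqfd

\begin{proposition}\label{haus}
Almost surely, for all large $\lambda$ and all integers $R\geq1$,
$$-C\log N\leq q\,(D_R(\lambda)-h)-N\leq C(R+\log N).$$
\end{proposition}
\pf Take $\kappa=\lambda^{-1}N^{-4}e^{-(|m|+1)R}$. If $D_R(\lambda)>\ell_\kappa+1/q$, then some subtree
$\omega$ at a level $k/q\in(0,R]$ has $\omega_\lambda$ trivial and $H(\omega)>\ell_\kappa$. By (P2) and
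(\ref{hair}), this has probability at most $aRe^{-R}N^{-4}$, which can be summed over $R$.

Next take $\kappa=12N^3/\lambda$. Lemma \ref{occur} applies to $\cW=\cG_\kappa$ and $\eta=3/q$, and
shows that $D_1(\lambda)\geq\ell_\kappa$ w.h.p. Both bounds now follow from Lemma \ref{ell} and the
monotonicity of $D_R(\lambda)$. \cqfd

\subsection{A lower bound by the total length.}

\begin{proposition}\label{length}
Let $0<\eps<1/2$. Almost surely, for all large $\lambda$ and all $R\geq1$, we have
$\delta_R(\lambda)\geq h-\eps/q$.
\end{proposition}
\pf Put $r=h-\eps/q$. By (\ref{basic}), $v(r)\geq e^{\eps/3}\phi$. Suppose that $\delta_R(\lambda)<r$.
Then there is a root-preserving map $f:B(1)\to\cF_\lambda\cap B(1+2r)$ with distortion at most $2r$.

Write $\Len$ for total length, and let $k$ be the number of leaves of $\Er_r(B(1))$. Choose a
descendant in $B(1)$ at distance $r$ of each leaf. These $k$ points and the root span a tree of
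length $\Len(\Er_r(B(1)))+kr$. The length of the subtree spanned by finitely many points is half the
length of the shortest closed tour through them. So applying $f$ reduces this length by at most
$(k+1)r$, and
\begin{equation}\label{lenineq}
\Len(\cF_\lambda\cap B(1+2r))\geq\Len(\Er_r(B(1)))-r .
\end{equation}

Given $Z_z$, the number of subtrees at level $z$ of height larger than $r$ is a Poisson process of
rate $Z_z$ in the variable $v(r)$. The law of large numbers, Fubini's theorem and Fatou's lemma give
$\liminf\Len(\Er_r(B(1)))/v(r)\geq\int_0^1Z_zdz>0$ a.s. Likewise, the number of subtrees at level $z$
that are non-trivial at time $\lambda$ is a Poisson process in the variable $\phi$. By Doob's
inequality, the supremum over $\lambda\geq1$ of its ratio to $\phi$ has mean at most $C(1+\bE Z_z)$.
By dominated convergence, $\Len(\cF_\lambda\cap B(x))/\phi\to\int_0^xZ_zdz$ a.s.\ for all rational
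$x$. Hence (\ref{lenineq}) fails for all large $\lambda$. \cqfd

\section{Rigidity of the L\'evy forest.}\label{rigid}

\begin{proposition}\label{lower}
Let $\psi$ be regular with $\chi\in(0,\infty]$. Then
$\liminf q(\delta(\cF_\lambda,\cF)-h)/N\geq e^{-1/(2\chi)}$ a.s. If $\liminf\iota>0$, then $hq$ is
bounded and a.s.\ $q\,\delta(\cF_\lambda,\cF)\geq N-O(\log N)$.
\end{proposition}

We shall find two subtrees whose tops are far from $\cF_\lambda$ and which no correspondence of small
distortion can move.

\subsection{Test trees.}

Set $\eta=8(h+N/q)$. By Lemma \ref{regular}, $hq=o(N)$, so $\eta\leq9N/q\leq18hN$. We choose the
other parameters of this section as follows.
\begin{itemize}
\item If $\chi<\infty$, fix $b\in(1/2,1)$ and set $s=\eta N^b$, $z=12s$ and $r_0=s/4$.
\item If $\chi=\infty$, set $b=2$, $s=\eta N^2$, $z=sN^2$, and define $r_0$ by
$\vartheta(r_0)=1/(20\eta)$.
\end{itemize}
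In both cases $2z\leq hN^6\to0$. If $\chi<\infty$, then $hq\asymp N/\log N$, so $s$ and $z$ are of the
form $hN^{b+o(1)}$. Lemma \ref{regular} therefore gives, in both cases,
\begin{equation}\label{count}
\log\psi(v(2z))\sim e^{-b/\chi}N .
\end{equation}

\begin{lemma}\label{param}
For large $\lambda$ we have $10\eta\leq r_0\leq s/2$ and
\begin{align*}
&{\rm(a)}\ \ \eta\vartheta(s/2)\leq3N^{1-b},&&{\rm(b)}\ \ \eta^2|Q'|\leq1\mbox{ on }[r_0-7\eta,3s],\\
&{\rm(c)}\ \ \eta\,(Q(r_0)-Q(s/2))\geq1/40,&&{\rm(d)}\ \ \eta\,(Q(3s)-Q(z/2-\eta))\geq N^{-3}.
\end{align*}
\end{lemma}
\pf For $h<r\leq z$ we have $\vartheta(r)\leq(n(h)-n(r))/(r-h)\leq N/(r-h)$. This gives (a).

Let $\chi<\infty$. By Lemma \ref{regular}, uniformly in $r\in[s/5,6s]$, we have
$\iota(v(r))\asymp\log N/N$ and $Q(r)\sim\vartheta(r)\sim cN/(r\log N)$ for one constant $c$. So
$\eta^2|Q'|=O(N^{1-2b})$ by (\ref{basic}), and the left sides of (c) and (d) tend to infinity.

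Let $\chi=\infty$. By (\ref{basic}), $r_0\geq10\eta$ and $1/\vartheta(r_0-7\eta)\geq6\eta$, which gives
(b). By (a), $\eta Q(s/2)\to0$, which gives $r_0\leq s/2$ and (c). Finally $Q(3s)\geq1/(6s)$ and
$Q(z/2-\eta)\leq C/(sN)$, which gives (d). \cqfd

An $\eta$-{\it relation} is a set $\cR\subset\cF\times\cF$ of distortion at most $\eta$ that contains
$(\rho,\rho)$ and whose two projections contain $B(1)$. If $(\sigma,\sigma')$ and $(\xi,\xi')$ belong
to $\cR$, then
\begin{equation}\label{relation}
\big||\sigma|-|\sigma'|\big|\leq\eta\qquad{\rm and}\qquad
\big||\sigma\wedge\xi|-|\sigma'\wedge\xi'|\big|\leq3\eta/2 .
\end{equation}
For an interval $I$ of levels, let $I^x$ be its $x$-neighbourhood, and set
$$M(\xi,I)=\sup\{|\sigma|\,:\,|\sigma\wedge\xi|\in I\}.$$
This is the highest level reached by the branches that leave the line of $\xi$ in $I$.

Fix a level $z_1\in[z,1)$. Fix also $\lfloor N^b/10\rfloor$ intervals $I$ of length $\eta$ such that
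the $I^{4\eta}$ are disjoint subsets of $(z_1-2s,z_1-s)$. A {\it test tree} is a tree rooted at a level
at most $z_1-3s$ whose top $\xi$ satisfies $z_1-\eta<|\xi|\leq z_1$. For each $I$, let $r\in[s,2s]$ be
the distance from the midpoint of $I$ to $|\xi|$. By Lemma \ref{param} (c), there is
$g_I\in(0,r-r_0]$ with
$$Q(r-g_I)-Q(r)=1/(40\eta).$$
Put $y_I=|\xi|-g_I$. We say that the test tree {\it fits} a family of numbers $(M_I)$ if, for every $I$,
$$M(\xi,I)>y_I\quad\Longrightarrow\quad M_I>y_I-\eta\quad\Longrightarrow\quad
M(\xi,I^{4\eta})>y_I-2\eta .$$
As $y_I<1$, these comparisons only involve points of $B(1)$. So (\ref{relation}) shows that for a
test tree in $\cF$ and an $\eta$-relation $\cR$,
\begin{equation}\label{fits}
(\xi,\xi')\in\cR\quad\Longrightarrow\quad\mbox{the test tree fits }\big(M(\xi',I^{2\eta})\big)_I .
\end{equation}

\begin{lemma}\label{smallball}
There is $c_0>0$ with the following property. Fix the root level and the height of a test tree, and
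let it have law $\Theta(\,\cdot\,|\,H)$. Then it fits any given family with probability at most
$\exp(-c_0N^b)$.
\end{lemma}
\pf We use (\ref{williams}) and Lemma \ref{param} (b). Fix $I$, and consider the forests grafted at
distance $r'$ from the top. For $|r'-r|\leq\eta/160$, those that reach above $y_I$ occur at rate
$Q(r'-g_I)-Q(r')\geq1/(80\eta)$. For $|r'-r|\leq9\eta/2$, those that reach above $y_I-2\eta$ occur at
rate $Q(r'-g_I-2\eta)-Q(r')\leq12/\eta$. So each of the events
$$\{M(\xi,I)>y_I\}\qquad{\rm and}\qquad\{M(\xi,I^{4\eta})\leq y_I-2\eta\}$$
has probability bounded below by an absolute constant. Whatever the value of $M_I$, one of them
prevents the tree from fitting. Events attached to different intervals are independent. \cqfd

\subsection{Subtrees that cannot be moved.}

We set
$$j=\lceil12N^{1-b}/c_0\rceil,\qquad\kappa=\frac{N^{5j+5}}{\psi(v(2z))},\qquad\ell=\ell_\kappa .$$
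Since $j\log N=o(N)$, (\ref{count}) shows that $1/\lambda\leq\kappa\leq1$. By Lemma \ref{ell},
$\ell+3/q\leq\eta/4$. We call a marked tree $\omega$ a {\it witness} if it has the following
properties.
\begin{itemize}
\item One subtree $\omega_*$ of $\omega$ at level $z$ belongs to $\cG_\kappa$.
\item All other subtrees at level $z$ are trivial at time $\lambda$ and have height at most $\ell$.
\item At least $j$ of the forests grafted on the line of $\omega_*$ between levels $z/2$ and $z-3s$
contain a test tree for the level $z$.
\end{itemize}
Let $\cW$ be the set of witnesses. A witness satisfies $H(\omega_\lambda)\leq z$ and
$z+\ell<H(\omega)\leq z+\eta/4$.

\begin{lemma}\label{witness}
We have $\Theta(\cW)\geq\eta N^3$.
\end{lemma}
\pf We apply (P3). At distance $r$ below level $z$, the trees forbidden by the second property have
measure $u_r:=u(r,W_\kappa)\leq v(r)$. No such tree is grafted on the line with probability
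$$\exp\Big(-\int_0^z(\psi'(u_r)-m)\,dr\Big)=e^{mz}\frac{\psi(u_z)}{\psi(W_\kappa)}
\geq e^{mz}\frac{\psi(v(2z))}{2\lambda},$$
because $u_z\geq v(z+h)\geq v(2z)$. Test trees are not forbidden. The forests with a test tree and no
forbidden tree form an independent Poisson process. By concavity of $\psi'$, its rate is
$$\psi'\big(u_r+v(r-\eta)-v(r)\big)-\psi'(u_r)\geq Q(r-\eta)-Q(r).$$
By Lemma \ref{param} (d), the integral of this rate over $[3s,z/2]$ is at least $N^{-3}$. So there are
at least $j$ such forests with probability at least $N^{-5j}$. By Lemma \ref{ell},
$$\Theta(\cW)\geq\frac{\kappa\lambda}{4q}\cdot\frac{\psi(v(2z))}{2\lambda}\cdot N^{-5j}
=\frac{N^5}{8q}\geq\eta N^3 .$$
\cqfd

\begin{lemma}\label{fixed}
The following holds w.h.p. Let $\omega$ be a subtree of $\cF$ at a level $z_0\in\eta\bN\cap[0,1/2]$
that is a witness, and let $\sigma$ be its top. If $\cR$ is an $\eta$-relation and
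$(\sigma,\sigma')\in\cR$, then $\sigma'\in\omega$.
\end{lemma}
\pf Put $z_1=z_0+z$. All levels are measured in $\cF$. Suppose that $\sigma'\notin\omega$. Then
$\sigma'$ lies in another subtree $\omega'$ at level $z_0$. Let $\omega''\subset\omega'$ be the subtree
at level $z_0+2\eta$ that contains $\sigma'$. Its height exceeds $s$. By (\ref{relation}), every point
of $\omega''\cap B(1)$ is related to a point of $\omega$. Hence $\omega''$ does not rise above level
$z_1+2\eta$.

Call {\it candidates} the subtrees of $\omega''$ at level $z_1-s$ of height larger than $s-2\eta$. None
of them has height larger than $s+2\eta$. The family $(M(\xi',I^{2\eta}))_I$ is the same for all
points $\xi'$ of a candidate, and it can be read from $\omega''$. Let $\xi$ be the top of a test tree
in the definition of the witness $\omega$, and let $(\xi,\xi')\in\cR$. As
$|\xi\wedge\sigma|\geq z_0+z/2$, (\ref{relation}) shows that $\xi'$ lies in a candidate. By
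(\ref{fits}), each of these test trees fits the family of some candidate.

We now show that w.h.p.\ there is no triple $(z_0,\omega,\omega'')$ with these properties. There are at
most $\lambda$ values of $z_0$, and w.h.p.\ $Z_{z_0}\leq\lambda$ for all of them. Put
$$K=N^2\,\frac{v(s-2\eta)}{v(s+2\eta)}\leq N^2\exp(12N^{1-b})\leq\exp(c_0N^b/2),$$
where we used Lemma \ref{param} (a) and $b>1/2$. By (P2), given their number, the candidates
independently have height larger than $s+2\eta$ with probability $N^2/K$. So the trees $\omega''$ with
more than $K$ candidates, none that high, have measure at most $v(s)e^{-N^2}$. W.h.p.\ no such tree
occurs at any level $z_0+2\eta$.

It remains to consider trees $\omega''$ with at most $K$ candidates. Under
$\Theta(\,\cdot\,|\,\cW)$, choose one test tree uniformly in each of the first $j$ forests of the
definition. By (P3), given their positions and heights, these trees are independent with laws
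$\Theta(\,\cdot\,|\,H)$. By Lemma \ref{smallball}, the probability that each of them fits one of $K$
given families is at most $(Ke^{-c_0N^b})^j\leq\lambda^{-6}$. Now $\omega$ and $\omega'$ are distinct
atoms of a Poisson process with intensity $Z_{z_0}\Theta$. So, given $Z_{z_0}\leq\lambda$, the expected
number of remaining pairs $(\omega,\omega'')$ is at most
$$\lambda^2\cdot\Theta(\cW)\cdot e^{-2m\eta}v(s)\cdot\lambda^{-6}\leq\lambda^{-2},$$
as $\Theta(\cW)\leq v(s)\leq\phi=o(\lambda)$. Summing over $z_0$ ends the proof. \cqfd

\noindent{\bf Proof of Proposition \ref{lower}:} Take $\lambda=\lambda_i$ with $i$ large. By Lemmas
\ref{occur} and \ref{witness}, there are two witnesses at levels in $\eta\bN\cap[0,1/2]$ that lie in
distinct subtrees at level $0$. Their tops satisfy $d(\sigma_1,\sigma_2)=|\sigma_1|+|\sigma_2|$.

Suppose that $\delta_R(\mu)<\ell$ for some $R\geq1$ and some $\mu\in[\lambda_{i-1},\lambda_i]$. Choose a
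correspondence between $B(R)$ and $B(R)\cap\cF_\mu$ that relates the roots and has distortion less
than $2\ell$. Proposition \ref{haus} gives $D_1(\mu)\leq\eta/4$. To each point of $B(1)$, taken as a
second coordinate, assign a partner of its projection on $\cF_\mu$. This enlarges the correspondence
to an $\eta$-relation. By Lemma \ref{fixed}, the partners $\sigma_1',\sigma_2'\in\cF_\mu$ of
$\sigma_1,\sigma_2$ lie in the respective witnesses. As $\cF_\mu\subset\cF_\lambda$, we get
$|\sigma_k'|<|\sigma_k|-\ell$ for $k=1,2$. Thus $d(\sigma_1',\sigma_2')<d(\sigma_1,\sigma_2)-2\ell$,
which is a contradiction.

So, for all $\mu\in[\lambda_{i-1},\lambda_i]$, Lemma \ref{ell} gives
$$\delta(\cF_\mu,\cF)\geq\ell\geq h+\frac{\log\psi(v(2z))-(5j+5)\log N-1}{q}.$$
The first claim follows from (\ref{count}), on letting $b\downarrow1/2$ if $\chi<\infty$. If
$\liminf\iota>0$, then $\chi=\infty$ and $j=1$, and (\ref{basic}) gives $rQ(r)\leq C$ for small $r$.
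Hence $hq\leq C$ and $N-\log\psi(v(2z))=\int_h^{2z}Q(r)dr=O(\log N)$. \cqfd

\section{Rearranging the small subtrees.}\label{flex}

\begin{proposition}\label{upper}
Let $\psi$ be regular with $\chi\in[0,\infty)$. Then
$\limsup q(\delta(\cF_\lambda,\cF)-h)/N\leq e^{-1/(2\chi)}$ a.s.
\end{proposition}

The parameters of Section \ref{rigid} are no longer in use. Fix $\theta\in(e^{-1/(2\chi)},1)$, and fix
$\eps>0$ such that $\chi\log(1/\theta)<1/2-2\eps$. Define $s,t,\kappa,\ell$ by
$$v(s)=\lambda^\theta,\qquad t=N^{1-\eps}/q,\qquad\kappa=\lambda^{-\theta-\eps},\qquad\ell=\ell_\kappa .$$
The tree $\cF_\mu\cup\Er_\ell(\cF)$ is within Hausdorff distance $\ell$ of $\cF$. We show that, after a
rearrangement, it is within $4t$ of $\cF_\mu$, for all $\mu\in[\lambda,2\lambda]$ at once.

\subsection{Cutting the forest into layers.}

Since $\chi<\infty$, we have $n(h)\sim N$ and $1/t\leq q=\lambda^{o(1)}$. For $r\geq h$ we have
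$t\vartheta(r)\leq N^{1-\eps}$, so $n(s+2t)\sim\theta N$. By (\ref{reg}),
$$\log\frac{\vartheta(h)}{\vartheta(s+2t)}=\int_{n(s+2t)}^{n(h)}\iota(e^x)\,dx
=\big(\chi\log(1/\theta)+o(1)\big)\log N .$$
Therefore
\begin{equation}\label{range}
N^{1/2+\eps}\leq t\vartheta\leq N^{1-\eps}\ \mbox{ on }[h,s+2t],\qquad{\rm and}\qquad
s-h\leq tN^{1/2-\eps}.
\end{equation}
This is the only place where the condition on $\theta$ is used. Set $\zeta=tN^{-1/2}$ and
$\Lambda=\exp(N^\eps)$. Then $\Lambda$ exceeds every power of $N$, and
\begin{equation}\label{step}
v(r)\geq\Lambda\,v(r+\zeta)\qquad\mbox{for }r\in[h,s+3t/2].
\end{equation}

The {\it children} of a marked tree $\omega$ are its subtrees at level $t$. Its {\it mass} is the
variable $Z_t$ of (P2), taken to be $0$ if there is no child. Given that the mass is $x$, the
children form a Poisson process with intensity $x\Theta$. We write $\pi=\pi_t$ and $U=u(t,\cdot)$, and
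we note that
\begin{equation}\label{pibound}
\int(1\wedge xy)\,\pi(dx)\leq2U(y).
\end{equation}

\begin{lemma}\label{masses}
If $v(s)\leq y\leq v(h+t/12)$, then $\pi([N^{-5}/y,1/y])\geq N^{-2}U(y)$.
\end{lemma}
\pf Put $\alpha(y)=yU'(y)/U(y)$. For $r\in[h,s]$,
$$\alpha(v(r))=\frac{\vartheta(r+t)}{\vartheta(r)}
=\exp\Big(-\int_r^{r+t}\vartheta(x)\,\iota(v(x))\,dx\Big).$$
By (\ref{reg}), $c/N\leq\iota(v)\leq C\log N/N$ in this integral. So (\ref{range}) gives
$1/2\leq\alpha\leq1-1/N$ on $[v(s),v(h)]$. Let $y'=N^3y\leq v(h)$. Then $U(y)\leq N^{-3/2}U(y')$, and
$$U(y')/N\leq U(y')-y'U'(y')=\int\big(1-(1+xy')e^{-xy'}\big)\pi(dx)\leq\int(1\wedge xy')^2\,\pi(dx).$$
By (\ref{pibound}), the range $x<N^{-5}/y$ contributes at most $2N^{-2}U(y')$ to the last integral,
and the range $x>1/y$ contributes at most $2N^{-3/2}U(y')$. The lemma follows. \cqfd

For each time $\mu\in[\lambda,2\lambda]$ we consider two {\it views} of a marked tree $\omega$, namely
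$\omega_\mu$ and $\omega_\mu\cup\Er_\ell(\omega)$. The letter $V$ stands for a time together with one
of these two choices, and $\omega^V$ is the resulting tree. The part of $\omega^V$ inside a child is
the same view of that child. Every view lies between $\omega_\lambda$ and
$\omega^+=\omega_{2\lambda}\cup\Er_\ell(\omega)$. By (\ref{hair}),
$\Theta(\omega^+\mbox{ non-trivial})\leq3\phi$. So (P2) and the concavity of $u(r,\cdot)$ give
\begin{equation}\label{plus}
\Theta(H(\omega^+)>r)\leq3v(h+r).
\end{equation}
We say that $\omega^V$ is {\it void} if $H(\omega^V)\leq t/2$. If at some time exactly one of the two
views is void, then $H(\omega_\lambda)\leq t/2$ and $H(\omega)>t/2+\ell$. This event has measure
\begin{equation}\label{void}
u(t/2,W_\kappa)-u(t/2,\phi)\leq\kappa\,v(h+t/2).
\end{equation}

\subsection{Types.}

We describe a view by its approximate mass and by the list of its unlikely children. The possible
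descriptions are called {\it types}. Each type $\tau$ has a {\it weight} $w_\tau$, which bounds its
frequency, and a {\it price} $p_\tau$, which allows us to sum over types.

There is one basic type $\star$, with $w_\star=300\,v(h+t/2)$ and $p_\star=10$. For integers $k\geq0$,
put $x_k=e^k/(3w_\star)$. A type $\nu$ is $k$-{\it rare} if $x_kw_\nu\leq1/3$. The other types are
defined recursively. They are the symbols $\tau=(k;\tau_1,\ldots,\tau_j)$, where $k,j\geq0$ are not
both zero and $\tau_1,\ldots,\tau_j$ is an unordered list of $k$-rare types, with repetitions allowed.
With $f_\tau=10(1+k)^2(1+j)$, we set
$$p_\tau=f_\tau\prod_{i=1}^jp_{\tau_i},\qquad
w_\tau=6f_\tau^2\,U(1/x_k)\prod_{i=1}^j(x_kw_{\tau_i}),\qquad
w_\tau^0=\min\Big(\frac1{3x_k},w_{\tau_1},\ldots,w_{\tau_j}\Big).$$

\begin{lemma}\label{kraft}
We have $\sum_\tau1/p_\tau\leq1/2$. For $\tau\neq\star$, we have
$w_\tau\leq N^5\max(1,U(w_\tau^0))\leq w_\star/10$.
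\end{lemma}
\pf Suppose that the sum over the types built in a given number of steps is at most $1/2$. After one
more step it is at most $\frac1{10}+\frac1{10}\sum_k(1+k)^{-2}\sum_j2^{-j}\leq1/2$. This proves the first
claim.

Next, $\prod_i(x_kw_{\tau_i})\leq3^{1-j}x_kw_\tau^0$, and $U(1/x_k)x_kw_\tau^0\leq U(w_\tau^0)$ by
concavity. So $w_\tau\leq C(1+k)^4U(w_\tau^0)$. We have $k\leq N+\log x_k$. This settles the case
$x_k\leq1$. If $x_k>1$, we use $U(w_\tau^0)\leq2w_\tau^0\leq1/x_k$ to get $w_\tau\leq CN^4$. Finally
$U(w_\tau^0)\leq U(w_\star)\leq300\,v(h+3t/2)\leq w_\star/\Lambda$. \cqfd

In particular all types are $0$-rare, and $\star$ is not $k$-rare for $k\geq1$. The {\it index} of a
tree is the least $k\geq0$ such that its mass is at most $x_k$.

For trees of finite height, we assign types to views by induction on $\lceil H(\omega)/t\rceil$. A void
view has no type. Suppose that $\omega^V$ is not void. Let $k$ be the index of $\omega$, and list the
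$k$-rare types $\tau_1,\ldots,\tau_j$ that its children have in the view $V$, one for each such child.
The type of $\omega^V$ is $(k;\tau_1,\ldots,\tau_j)$, or $\star$ if $k=j=0$. The views of a tree of
infinite height are unbounded and have no type.

A tree is $\tau$-{\it discordant} at time $\mu$ if exactly one of its two views at that time has type
$\tau$. A tree of index $k$ is {\it unstable} at time $\mu$ in either of the following cases:
\begin{itemize}
\item one of its children is $\nu$-discordant at time $\mu$ for some $k$-rare $\nu$;
\item $k\geq1$ and $H(\omega_\lambda)\leq t$, that is, no child carries a mark at time $\lambda$.
\end{itemize}
If a tree is not unstable and one of its two views has a type $\tau\neq\star$, then the other view has a
non-trivial child and the same list of rare types. So it has type $\tau$ too.

\begin{lemma}\label{types}
For every type $\tau$, the following bounds hold.
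\begin{enumerate}
\item[{\rm(a)}] The trees that have type $\tau$ in some view have measure at most $w_\tau/p_\tau^2$.
\item[{\rm(b)}] The trees that are $\tau$-discordant at some time have measure at most
$\kappa w_\tau/p_\tau$.
\item[{\rm(c)}] If $\tau\neq\star$, the trees that at some time are unstable and have a view of type
$\tau$ have measure at most $\kappa w_\tau/p_\tau$.
\end{enumerate}
Moreover, given its mass, a tree is unstable at some time with probability at most $\kappa$.
\end{lemma}
\pf Let $J_k$ be the interval of masses with index $k$. For $(k,j)\neq(0,0)$, (\ref{pibound}) gives
\begin{equation}\label{moment}
\int_{J_k}x^j\,\pi(dx)\leq x_k^j\int(1\wedge ex/x_k)\,\pi(dx)\leq6x_k^j\,U(1/x_k).
\end{equation}
Part (a) for $\star$ is (\ref{plus}). For the other types it follows by induction from
(\ref{moment}), by counting $j$-tuples of distinct children with Mecke's formula.

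Suppose that (b) holds. Given a mass in $J_k$, the probability of ever being unstable is then at most
\begin{equation}\label{unstable}
\sum_{\nu\ k\mbox{\scriptsize-rare}}x_k\kappa w_\nu/p_\nu+e^{-x_0\phi}\leq\kappa/6+e^{-\Lambda}\leq\kappa .
\end{equation}

We prove (b) and (c) for trees of height at most $lt$, by induction on $l$, and then let
$l\to\infty$. Thus we may use (b) and (\ref{unstable}) for the children. Let
$\tau=(k;\tau_1,\ldots,\tau_j)$. On the event in (c), there are $j$ distinct children that have the
types $\tau_i$ in some view. Either the $i$-th of them is $\tau_i$-discordant for some $i$, or the
other children alone make the tree unstable. Given the mass $x\in J_k$, Mecke's formula bounds the
probability of this by $(j+1)\kappa\prod_i(xw_{\tau_i}/p_{\tau_i})$. By (\ref{moment}) and
$f_\tau\geq j+1$, we get (c). This implies (b) for $\tau\neq\star$.

If a tree is $\star$-discordant, then either exactly one view is void, or the tree is
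$\tau$-discordant for some $\tau\neq\star$. By (\ref{void}) and Lemma \ref{kraft}, this has measure at
most $\kappa w_\star/300+\kappa w_\star/20\leq\kappa w_\star/p_\star$. \cqfd

Let $A(w)$ be the set of trees that have infinite height or that have, in some view, a type of weight
at most $w$. By Lemmas \ref{kraft} and \ref{types},
\begin{equation}\label{Aw}
\Theta(A(w))\leq\gamma+w/2\leq w\qquad\mbox{for }w\geq v(s).
\end{equation}

\subsection{Substitutes.}

A type $\tau$ is {\it admissible} if $w_\tau\geq v(s)$ and $p_\tau\leq e^{N^2}$. There are at most
$e^{N^2}$ admissible types. For each of them we construct a set $E_\tau$ of trees that can replace a
view of type $\tau$ and that are far more frequent.

Write $w_\tau=v(r_\tau)$, so that $r_\tau\in[h+t/3,s]$. On this interval define
$$g(r)=t/4-4N^{-1/2}(r-h)\qquad{\rm and}\qquad G(r)=\frac{v(r-g(r))}{v(r)} .$$
By (\ref{range}), $t/8\leq g\leq t/4$, so $G\geq\Lambda$. As $g$ and $\vartheta$ decrease, so does $G$. We
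set
$$E_\star=\{\omega_\lambda\mbox{ non-trivial},\ H(\omega^+)\leq t\}.$$

Now let $\tau=(k;\tau_1,\ldots,\tau_j)$ be admissible, and write $w^0=w_\tau^0$. If $w^0\leq v(s)$, then
Lemma \ref{kraft} would give $w_\tau\leq N^5v(s+t)<v(s)$. So $w^0=v(r^0)$ with $r^0\in[h+t/3,s)$. It
follows that the $\tau_i$ are admissible and that $k\leq N$. The bound on the price gives $j\leq N^2$.
Lemma \ref{kraft} and (\ref{step}) also give
\begin{equation}\label{increase}
r_\tau\geq r^0+t-\zeta\geq r^0+t/2,\qquad\mbox{hence}\qquad g(r_\tau)\leq g(r^0)-2\zeta .
\end{equation}
Put
$$Y=v(r^0-g(r^0)+\zeta)\qquad{\rm and}\qquad y=\max(1/x_k,Y).$$
Then $v(s)\leq y\leq v(h+t/12)$. We define $E_\tau$ as the set of trees with mass in $[N^{-5}/y,1/y]$
that have $j$ distinct children in $E_{\tau_1},\ldots,E_{\tau_j}$ respectively, and no other child in
$A(1/(3x_k))$. By induction, these trees have finite height.

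We have $G(r^0)\geq\Lambda Y/w^0$ and $x_ky\leq Y/w^0$. So, for $x\geq N^{-5}/y$ and every admissible
$\nu$ with $w_\nu\geq w^0$,
\begin{equation}\label{key}
x\,w_\nu G(r_\nu)\geq N^{-5}\Lambda\,\frac{Yw_\nu}{yw^0}\geq N^{-5}\Lambda\,x_kw_\nu .
\end{equation}

\begin{lemma}\label{expand}
For every admissible $\tau$, we have $\Theta(E_\tau)\geq w_\tau G(r_\tau)$.
\end{lemma}
\pf By (\ref{plus}), $\Theta(E_\star)\geq v(h)-3v(h+t)\geq v(h+t/12)\geq w_\star G(r_\star)$.

Let $\tau=(k;\tau_1,\ldots,\tau_j)$, and assume the bound for the $\tau_i$. If $j\geq1$, number them so
that $w_{\tau_1}=w^0$. Put $a_1=Y/y$, and $a_i=3x_kw_{\tau_i}$ for $i\geq2$. These numbers are at most
$1$. Fix a mass $x\in[N^{-5}/y,1/y]$. By (\ref{key}), $x\Theta(E_{\tau_i})\geq ja_i$. So we can split
the children into $j+1$ independent Poisson processes such that, for $i\leq j$, the $i$-th one is
carried by $E_{\tau_i}$ and has mean size $a_i$.

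The tree is in $E_\tau$ if each of the first $j$ processes has exactly one atom and the last one has no
atom in $A(1/(3x_k))$. By (\ref{Aw}) and $x\leq x_k$, this has probability at least
$e^{-2}(Y/y)\prod_{i\geq2}(x_kw_{\tau_i})$. This bound also holds for $j=0$, in which case
$x_kw^0=1/3$. We integrate over $x$ with Lemma \ref{masses} and compare with the definition of
$w_\tau$. Since $f_\tau\leq CN^4$, we get
$$\frac{\Theta(E_\tau)}{w_\tau}\geq N^{-11}\,\frac{Y\,U(y)/y}{w^0\,x_kU(1/x_k)}
\geq N^{-11}\,\frac{U(Y)}{U(w^0)} .$$
The second inequality holds both for $y=1/x_k$ and for $y=Y$, because $U(y')/y'$ decreases in $y'$. By
(\ref{step}),
$$\frac{U(Y)}{U(w^0)}=\frac{v(r^0+t-g(r^0)+\zeta)}{v(r^0+t)}
\geq\Lambda\exp\Big(\int_{r^0+t-g(r^0)+\zeta}^{r^0+t-\zeta}\vartheta(r)\,dr\Big).$$
By (\ref{increase}), the interval of integration has length at least $g(r_\tau)$ and its right end is at
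most $r_\tau$. So the exponential is at least $G(r_\tau)$. As $\Lambda\geq N^{11}$, the induction is
complete. \cqfd

\subsection{Construction of the correspondence.}

Fix an integer $R\geq1$. We call {\it vertices} the subtrees of $\cF$ at the levels in
$t\bN\cap[0,R+1]$. We add $\cF$ itself as an initial vertex. Its mass is $a$ and its children are the
subtrees at level $0$. A vertex is {\it high} at time $\mu$ if it is $\cF$, if it has infinite height,
or if one of its two views at time $\mu$ has a type of weight less than $v(s)$.

\begin{lemma}\label{good}
The following properties hold w.h.p.
\begin{enumerate}
\item[{\rm(G1)}] No view of a vertex has a type of price larger than $e^{N^2}$.
\item[{\rm(G2)}] Every vertex of mass $x\geq\lambda^{-2}$ has at most $N^3(1+xw)$ children in $A(w)$, for
each $w\geq v(s)$. It has at least $x\Theta(E_\nu)/2-N^3$ children in $E_\nu$, for each admissible $\nu$.
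\item[{\rm(G3)}] At no time is a vertex both high and unstable.
\end{enumerate}
\end{lemma}
\pf By (P2), the expected number of vertices other than $\cF$ in a set $A$ is at most
$C\Theta(A)/t=\lambda^{o(1)}\Theta(A)$. By Lemmas \ref{kraft} and \ref{types} (a), the trees excluded
by (G1) have measure at most $w_\star e^{-N^2}$.

For (G2), the trees of mass at least $\lambda^{-2}$ have measure at most
$2U(\lambda^2)\leq2\lambda^2$. Condition on the mass. Since $A(w)$ is constant for $w\geq w_\star$, it is
enough to check the first bound, divided by $e$, for $w=v(s)e^i$ with integers $0\leq i\leq N$. By
(\ref{Aw}) and Chernoff's bound, each of these checks fails with probability at most $e^{-N^2}$. The
second bound fails with probability at most $e^{-N^3/4}$ for each of at most $e^{N^2}$ types.

For (G3) we use Lemma \ref{types}. The vertex $\cF$ is ever unstable with probability at most $\kappa$.
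By part (c), the offending trees of finite height have measure at most $\kappa v(s)=\lambda^{-\eps}$.
An offending tree of infinite height has a child of infinite height, and its other children make it
unstable. By Mecke's formula, these trees have measure at most
$\kappa\gamma\int x\pi(dx)\leq C\kappa$. \cqfd

The rest of the argument is deterministic, on the event of Lemma \ref{good}. Let $\omega,\omega'$ be
vertices at the same level, and let $V,V'$ be views. We look at the children of $\omega$ in the view
$V$ and at those of $\omega'$ in the view $V'$. A {\it pairing} is a bijection between some children of
$\omega$ and some children of $\omega'$. It is {\it complete} if all unpaired children are void. For
trees of finite height we say, recursively, that $\omega^V$ and $\omega'^{V'}$ are {\it alike} if both
are non-trivial and there is a complete pairing whose pairs are alike.

We use the theorem of Mendelsohn and Dulmage \cite{MeDu}: if one matching of a bipartite graph covers a
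set on the left side and another covers a set on the right side, then some matching contained in their
union covers both sets.

\begin{lemma}\label{complete}
Let $k\geq1$, let $\omega,\omega'$ have masses in $[\lambda^{-2},x_k]$, and let a pairing be given.
Suppose that every unpaired non-void child has an admissible type $\nu$ such that
\begin{itemize}
\item $\nu$ is not $k$-rare, and $x\Theta(E_\nu)\geq N^5x_kw_\nu$ when $x$ is either of the two masses;
\item all paired children of $\omega$ belong to $A(w_\nu)$.
\end{itemize}
Then the pairing can be completed by adding pairs that each consist of a child of such a type $\nu$ and
a child in $E_\nu$.
\end{lemma}
\pf For such a type, $x_kw_\nu>1/3$. By (G2), each of the two vertices has at most $4N^3x_kw_\nu$ children
in $A(w_\nu)$ and more than $8N^3x_kw_\nu$ children in $E_\nu$. In particular there are at most
$4N^3x_kw_\nu$ given pairs.

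Go through the unpaired non-void children of $\omega$ in order of increasing weight. When we reach a
child of type $\nu$, those treated before belong to $A(w_\nu)$. So $\omega'$ still has an unused child in
$E_\nu$, and we assign it. This gives one matching between the unpaired children. Exchanging the roles
of $\omega$ and $\omega'$ gives another. The theorem of Mendelsohn and Dulmage combines them. \cqfd

\begin{lemma}\label{alike}
Let $\tau$ be admissible, and let $\omega,\omega'$ be vertices at the same level, at most $R+1-2r_\tau$.
Suppose that $\omega^V$ has type $\tau$, and that either $\omega'^{V'}$ has type $\tau$ or
$\omega'\in E_\tau$. Then $\omega^V$ and $\omega'^{V'}$ are alike.
\end{lemma}
\pf We argue by induction on $r_\tau$. If $\tau=\star$, both views are non-trivial and all children are
void. Let $\tau=(k;\tau_1,\ldots,\tau_j)$. By (\ref{increase}), every admissible $\nu$ with
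$w_\nu\geq w^0$ has $r_\nu\leq r_\tau-t/2$. So the induction hypothesis applies to the children for all
such $\nu$.

Pair the $j$ children of $\omega$ that have a $k$-rare type with the corresponding children of
$\omega'$. These have type $\tau_i$ or belong to $E_{\tau_i}$, so the pairs are alike. If $k=0$, all other
children are void.

Let $k\geq1$. Every other non-void child has a type $\nu$ with $w_\nu>1/(3x_k)\geq w^0$. This type is
admissible by (G1). Both masses lie in $[N^{-5}/y,x_k]$, where $y$ is as in the definition of $E_\tau$.
By (\ref{key}) and Lemma \ref{expand}, Lemma \ref{complete} applies. The added pairs are alike by
induction.

It remains to see that $\omega'^{V'}$ is non-trivial when $\omega'\in E_\tau$. If $j\geq1$, it has a paired
child. If $j=0$, then $k\geq1$. In that case (\ref{key}) with $\nu=\star$, Lemma \ref{expand} and (G2)
show that $\omega'$ has a child in $E_\star$. \cqfd

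\noindent{\bf Proof of Proposition \ref{upper}:} Let $\mu\in[\lambda,2\lambda]$, and let $V,V'$ be the two
views at time $\mu$. By (G3), a high vertex of finite height has the same type in both views. So all
high vertices are non-trivial in both views.

Let $\omega$ be $\cF$, or a high vertex at a level at most $R$, and let $k$ be its index. We construct a
complete pairing between $\omega^V$ and $\omega^{V'}$. First pair each high child with itself. Next
pair with itself each other child that has a $k$-rare type in one of the two views. By (G3) and (G1),
such a child has the same admissible type in both views. Its two views are alike by Lemma \ref{alike},
which applies because $t+2s\leq1$.

If $k=0$, the remaining children are void. If $k\geq1$, each remaining non-void child has an admissible
type $\nu$ that is not $k$-rare, and the children already paired belong to $A(w_\nu)$. The mass $x$ of
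$\omega$ exceeds $x_k/e$, so $x\Theta(E_\nu)\geq\Lambda x_kw_\nu/e$ by Lemma \ref{expand}. Lemmas
\ref{complete} and \ref{alike} now complete the pairing with pairs that are alike.

Start from $\cF$ and follow these pairings up to level $R$. We obtain a bijection between two families of
vertices. Both families are closed under taking parents, and the bijection preserves levels and the
parent relation. The roots of the vertices of the first family lie in $\cF^V$. As unpaired children
are void, these roots form a $3t/2$-net of $\cF^V\cap B(R)$. The same holds for the second family and
$\cF^{V'}\cap B(R)$.

If the last common vertex of two vertices is at level $z$, then the last common ancestor of their roots
has level in $[z,z+t]$. If that vertex is $\cF$, the ancestor is $\rho$. So the bijection changes the
distances between roots by at most $2t$. Hence the pointed Gromov-Hausdorff distance between
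$\cF_\mu\cap B(R)$ and $(\cF_\mu\cup\Er_\ell(\cF))\cap B(R)$ is at most $4t$. The second tree is within
Hausdorff distance $\ell$ of $B(R)$. By Lemma \ref{ell}, we have proved that w.h.p.
$$\sup_{\lambda\leq\mu\leq2\lambda}\delta_R(\mu)\leq\ell+4t\leq h+(\theta+\eps+o(1))\,N/q .$$
Apply this along the sequence $\lambda_i$, and let $\eps\downarrow0$ and then
$\theta\downarrow e^{-1/(2\chi)}$. We get $\limsup q(\delta_R(\lambda)-h)/N\leq e^{-1/(2\chi)}$ a.s., for
every $R$. By Proposition \ref{haus}, $q(\delta_R(\lambda)-h)/N\leq CR$ for all $R$ and all large
$\lambda$. So Fatou's lemma allows us to sum over $R$ with the weights $2^{-R}$. This ends the proof of
the proposition and of Theorem \ref{main}. \cqfd

\begin{thebibliography}{99}

\bibitem{AD} R.~Abraham and J.-F.~Delmas.
Williams' decomposition of the L\'evy continuum random tree and simultaneous extinction probability
for populations with neutral mutations. {\em Stochastic Process. Appl.}, 119:1124--1143, 2009.

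\bibitem{ADHe} R.~Abraham, J.-F.~Delmas and H.~He.
Pruning of CRT-sub-trees. {\em Stochastic Process. Appl.}, 125:1569--1604, 2015. arXiv:1212.2765.

\bibitem{ADHo} R.~Abraham, J.-F.~Delmas and P.~Hoscheit.
Exit times for an increasing L\'evy tree-valued process.
{\em Probab. Theory Related Fields}, 159:357--403, 2014.

\bibitem{AMMVZ} H.~Adams, S.~Majhi, F.~Manin, \v{Z}.~Virk and N.~Zava.
Lower bounding the Gromov--Hausdorff distance in metric graphs. arXiv:2411.09182.

\bibitem{BuSe} T.~Budzinski and D.~S\'enizergues.
Maximum agreement subtrees and H\"older homeomorphisms between Brownian trees. arXiv:2304.00905.

\bibitem{DuLG} T.~Duquesne and J.-F.~Le Gall.
Probabilistic and fractal aspects of L\'evy trees.
{\em Probab. Theory Related Fields}, 131:553--603, 2005.

\bibitem{DuWi} T.~Duquesne and M.~Winkel.
Growth of L\'evy trees. {\em Probab. Theory Related Fields}, 139:313--371, 2007. arXiv:math/0509518.

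\bibitem{DuWi2} T.~Duquesne and M.~Winkel.
Hereditary tree growth and L\'evy forests. {\em Stochastic Process. Appl.}, 129:3690--3747, 2019.

\bibitem{DuWi3} T.~Duquesne and M.~Winkel.
Mass erasure on measured $\bR$-trees, applications to L\'evy forests. arXiv:2608.09856.

\bibitem{EPW} S.~N.~Evans, J.~Pitman and A.~Winter.
Rayleigh processes, real trees, and root growth with re-grafting.
{\em Probab. Theory Related Fields}, 134:81--126, 2006.

\bibitem{Gl} M.~Gl\"uckstad.
Mass erasure on infinitely measured $\bR$-trees I: construction and limit theorems. arXiv:2609.16950.

\bibitem{IMT} A.~O.~Ivanov, I.~N.~Mikhailov and A.~A.~Tuzhilin.
Gromov-Hausdorff geometry of metric trees. arXiv:2412.18888.

\bibitem{LGLJ} J.-F.~Le Gall and Y.~Le Jan.
Branching processes in L\'evy processes: the exploration process.
{\em Ann. Probab.}, 26:213--252, 1998.

\bibitem{MeDu} N.~S.~Mendelsohn and A.~L.~Dulmage.
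Some generalizations of the problem of distinct representatives.
{\em Canad. J. Math.}, 10:230--241, 1958.

\bibitem{PiWi} J.~Pitman and M.~Winkel.
Growth of the Brownian forest. {\em Ann. Probab.}, 33:2188--2211, 2005.

\end{thebibliography}

\end{document}
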